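# Labelled well-quasi-order in permutation classes: a complete list of obstructions, and decidability in every monotone grid class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan, Brignall and Ruškuc characterised labelled well-quasi-order by forbidden "coils", and proved it decidable, inside monotone grid classes with at most one cycle in each component. We give a characterisation by explicit obstructions that holds for every permutation class. We then prove that the property is decidable for classes defined by finitely many forbidden patterns inside an arbitrary monotone grid class.

## 1. Introduction

We regard a permutation as a finite set of points with two linear orders. Each point has two *ends*, its $x$- and $y$-coordinates, which lie on two disjoint ordered sets, the *axes*. An *interval* is a nonempty convex subset of an axis. A class $\mathcal C$ is *labelled well-quasi-ordered* (lwqo) if, for every well-quasi-ordered (wqo) set of labels, the labelled members of $\mathcal C$ are wqo under embeddings that weakly increase labels.

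### Previous results

Bevan, Brignall and Ruškuc [1, Theorems 4.1 and 4.13] consider grid classes $\mathrm{Grid}(M)$ whose row-column graph has at most one cycle in each component. They show that a subclass is lwqo if and only if its coils around these cycles have bounded length. They also show that lwqo is decidable for $\mathrm{Grid}(M)\cap\mathrm{Av}(\Sigma)$ with $\Sigma$ finite. They leave all other matrices open.

For hereditary graph classes, Duron, Mählmann and Toruńczyk [7] proved that being wqo with two labels forces bounded clique-width. Assuming bounded clique-width, Dumas and Lopez [6] characterised lwqo by the absence of periodic antichains. They also decided it for classes given as MSO interpretations of trees. These results bear on permutations because a class is lwqo exactly when its class of inversion graphs is [5].

Bounded width remains a separate condition in the resulting criterion, and is presupposed by the algorithm. A characterisation by forbidden induced subgraphs is stated as open in [7], a candidate having been refuted by Brignall [3]. For permutations, Jelínek and Opler [9] conjecture that unbounded tree-width is equivalent to the long path property defined below. We do not need that conjecture.

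### The obstructions

An *ordered graph* is a bipartite graph whose two sides, again called axes, are linearly ordered. A permutation is thus an ordered perfect matching.

Let $G$ be a finite ordered graph with a sign on each edge. Replace its vertices by columns and rows, in the same order. In the cell of each edge put a possibly empty sequence of points, increasing if the edge is positive and decreasing otherwise. The permutations so obtained form $\mathrm{Grid}(G)$. These are exactly the monotone grid classes. A class has the *long path property* [9, 10] if it contains $\mathrm{Grid}(P)$ for arbitrarily long signed ordered paths $P$.

A *telescope of length $n$* is a permutation partitioned into pairs $P_1,\dots,P_n$ with the following property. For each $i<n$, the points strictly between the two points of $P_i$ are exactly those of $P_{i+1}$, where "between" refers to the two axes alternately as $i$ increases.

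A *frame* is a finite ordered list of columns and a finite ordered list of rows. These are its *lines*, and each is oriented forwards or backwards. For a permutation placed in a frame, with no restriction on the cells, write $p\to q$ if some line contains an end of $p$ and, later in its orientation, an end of $q$. A *$d$-coil of length $n$* is a permutation that can be placed in a frame with at most $d$ lines, with its points listed as $p_1,\dots,p_n$, so that
$$p_i\to p_{i+1}\quad(i<n),\qquad p_i\not\to p_j\quad(j\ge i+2).$$
Any run of consecutive points of a $d$-coil is a $d$-coil.

Coils can be written down explicitly. Let $w=L_0L_1\cdots L_n$ be a word alternating between the columns and rows of a frame. Give $p_i$ an end at position $3-2i$ in $L_{i-1}$ and an end at position $-2i$ in $L_i$, where positions increase along the orientation. This defines a coil $\gamma(w)$, and every coil of length at least three has this form (Lemma 5). A *periodic coil family* is a set $\{\gamma(u^t):t\ge1\}$, where $u$ is a nonempty alternating word of even length.

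The coils of [1] are those for which $w$ runs around a single cycle. General coils are closely related to Brignall's grid pin sequences [2].

### New results

**Theorem 1.** *For every permutation class $\mathcal C$, the following are equivalent.*

(a) *$\mathcal C$ is lwqo.*

(b) *$\mathcal C$ contains finitely many telescopes and, for each $d$, finitely many $d$-coils.*

(c) *$\mathcal C$ does not have the long path property and, for each $d$, contains finitely many $d$-coils.*

*Moreover, if $\mathcal C$ contains no telescope of length $n$, then $\mathcal C$ is lwqo if and only if it contains finitely many $(2n)^n$-coils.*

A *monotone presentation* consists of a finite set of signed colours and a finite set of forbidden coloured permutations. A colouring is *legal* if each colour class is increasing or decreasing according to its sign and no forbidden coloured permutation occurs. The class presented consists of the permutations that have a legal colouring.

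For every matrix $M$ and finite set $\Sigma$, the class $\mathrm{Grid}(M)\cap\mathrm{Av}(\Sigma)$ has such a presentation. Use the nonzero cells as colours, and forbid all colourings of members of $\Sigma$ and all coloured pairs that contradict the order of the columns or rows. Any finitely based class whose members are unions of boundedly many monotone sequences also has one.

**Theorem 2.** *A class with a monotone presentation is lwqo if and only if it contains no periodic coil family. This is decidable from the presentation. In particular, given any $0/{\pm1}$ matrix $M$ and any finite $\Sigma$, it is decidable whether $\mathrm{Grid}(M)\cap\mathrm{Av}(\Sigma)$ is lwqo.*

Section 7 shows that coils alone do not suffice for arbitrary subclasses of a grid class with two connected cycles. Apart from standard tools, the only external result we need is the theorem on linked branch-decompositions [8], stated in Section 5.

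## 2. Elementary properties of the obstructions

Orient the vertices of a finite ordered forest $F$, and make an edge positive exactly when its vertices are oriented alike. Every signing of $F$ arises in this way. A sequence of edges $e_1,\dots,e_t$ *spells* the permutation with a point $q_i$ in cell $e_i$, in which the ends in each line occur in order of their indices along the orientation. The following observation is standard (see [12]).

**Lemma 3.** *The members of $\mathrm{Grid}(F)$ are exactly the permutations spelled by sequences of edges.*

*Proof.* Spelled permutations clearly lie in $\mathrm{Grid}(F)$. Conversely, it suffices to show that $\to$ is acyclic on a member of $\mathrm{Grid}(F)$. Take a shortest directed cycle. Consecutive arrows cannot be witnessed by the same line, since each line is linearly ordered. Consecutive points cannot share a cell: their arrow would then be witnessed by both their lines, one of which witnesses the next arrow. So the witnessing lines form a closed walk without backtracking in a forest, which is impossible. ∎

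Call an ordered graph *thick in $\mathcal C$* if each of its finite subforests $F$ has a signing with $\mathrm{Grid}(F)\subseteq\mathcal C$.

**Lemma 4.** *If $\mathcal C$ does not have the long path property, there is $D\ge2$ such that every connected graph thick in $\mathcal C$ has at most $D$ vertices. If $\mathcal C$ has no telescope of length $n$, then it does not have the long path property and we may take $D=(2n)^n$.*

*Proof.* Suppose that $\mathcal C$ contains the grid class of no path with $n$ edges. Then it omits some permutation, say of length $r\ge2$. The grid class of a star with $r$ edges contains every permutation of length $r$. Hence, in a thick graph, each vertex has fewer than $r$ neighbours and each path has fewer than $n$ edges. So $D=r^n$ works.

The grid class of a path with $n$ edges contains a telescope of length $n$. Indeed, orient its lines as above, and put two points in the $i$th cell, one at position $n+1-i$ in both lines and one at position $-(n+1-i)$ in both. This gives the second assertion, with $r=2n$. ∎

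**Lemma 5.** *Every coil of length at least three is some $\gamma(w)$ in the same frame. If $D$ is as in Lemma 4 and $\mathcal C$ contains infinitely many $d$-coils for some $d$, then it contains infinitely many $D$-coils.*

*Proof.* Let $L_i$ witness $p_i\to p_{i+1}$. For $1<i<n$ we have $L_{i-1}\ne L_i$, since $p_{i-1}\not\to p_{i+1}$. So these are the two lines of $p_i$. Let $L_0$ and $L_n$ be the other lines of $p_1$ and $p_n$.

In any common line, $p_j$ precedes $p_i$ when $j\ge i+2$. If $p_i$ and $p_{i+1}$ share a second line, it is $L_{i-1}=L_{i+1}$. There $p_{i+1}$ comes first, since otherwise $p_{i-1}\to p_{i+1}$ or $p_i\to p_{i+2}$. Thus the coil is $\gamma(L_0\cdots L_n)$.

Now suppose that $\mathcal C$ contains infinitely many $d$-coils. There are finitely many frames with at most $d$ lines. By König's lemma there is an infinite word all of whose finite factors give coils in $\mathcal C$. Delete a prefix so that each pair of consecutive letters that occurs does so infinitely often. These pairs form a connected ordered graph $K$.

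Any sequence of edges of a subforest of $K$ is spelled by suitable coil points whose indices decrease by at least two at each step. By Lemma 3, $K$ is thick. So the word uses at most $D$ lines. ∎

**Lemma 6.** *A class containing infinitely many telescopes, or infinitely many $d$-coils for some $d$, is not lwqo.*

*Proof.* Take infinitely many telescopes of distinct lengths at least two, starting with the same axis. Give the first pair, the last pair and the other points three incomparable labels. An embedding of one into another maps the first pair onto the first pair, and inductively the $i$th pair onto the $i$th pair. The last pair then forces equal lengths.

For coils we argue as in [1, Lemma 4.11]. Take infinitely many of distinct lengths in one frame. Label each point by its two lines, and mark the first and last points differently. A labelled embedding preserves arrows. An embedding into a longer coil would therefore give a directed path from its first point to its last that skips an index, contrary to the definition. ∎

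This proves (a)⇒(b)⇒(c) in Theorem 1. By Lemmas 4 and 5, the "moreover" clause will follow once we prove (c)⇒(a).

## 3. A closure lemma

Call an ordered graph *admissible* if, for each finite subforest, $\mathcal C$ contains every permutation obtained by putting one point on each edge and ordering the ends at each vertex arbitrarily. Thick graphs are admissible. So are members of $\mathcal C$, viewed as matchings.

The next lemma is where the absence of long coils is used. Its proof extends the construction of pin sequences in [4] and of coil decompositions in [1].

**Lemma 7.** *Suppose that $\mathcal C$ has no $2s$-coil of length $m$, and let $H$ be a finite admissible graph. For $1\le v\le s$, let $I_v^0\subseteq\dots\subseteq I_v^m$ be intervals of vertices, with the $I_v^m$ pairwise disjoint. Put $I^t=\bigcup_v I_v^t$. Suppose that, for $t<m$, every edge meeting $I^t$ has both vertices in $I^{t+1}$.*

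*Then there are intervals $J_v$, with $I_v^0\subseteq J_v\subseteq I_v^m$, such that no edge leaves $\bigcup_vJ_v$.*

*Proof.* Put $J_v^0=I_v^0$ and $J^t=\bigcup_vJ_v^t$. Let $J_v^{t+1}$ be the convex hull of $J_v^t$ and the neighbours of $J^t$ lying in $I_v^m$. Inductively, $J_v^t\subseteq I_v^t$. If $J^{t+1}=J^t$ for some $t<m$, we are done. Suppose not.

The *level* of a vertex of $J^m$ is the least $t$ such that it lies in $J^t$. Cut each $I_v^m$ into two lines immediately after $I_v^0$, and orient both towards the cut. In each line, higher levels precede lower levels.

A vertex $a$ of level $t\ge1$ is equal to, or preceded in its line by, an extreme vertex $b$ of the relevant $J_v^t$. This $b$ has level $t$ and has a neighbour of level exactly $t-1$. Starting at level $m$, we therefore obtain vertices
$$a_m,\ b_m,\ a_{m-1},\ b_{m-1},\ \dots,\ b_1,\ a_0.$$
Here $a_t$ and $b_t$ have level $t$, the vertex $b_t$ weakly precedes $a_t$ in a common line, and $a_{t-1}b_t$ is an edge.

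These $m$ edges form a forest, since they join different pairs of consecutive levels. Put a point $p_t$ on $a_{t-1}b_t$. When $a_t=b_t$, put the end of $p_t$ before that of $p_{t+1}$. Then $p_t\to p_{t+1}$. If $j\ge t+2$, both ends of $p_j$ have higher level than both ends of $p_t$, so $p_t\not\to p_j$. This is a $2s$-coil of length $m$ in $\mathcal C$, a contradiction. ∎

## 4. The graph of cuts

Take members of $\mathcal C$ whose lengths tend to infinity, coloured from a fixed finite set. (In Section 5 there is only one colour.) Let $X$ be their ultraproduct over a nonprincipal ultrafilter. By Łoś's theorem:

- Every finite subset of $X$ occurs, with its colours, in one of the given permutations.
- Every nonempty subset of an axis that is definable with parameters has a least and a greatest element.

In particular, every non-extreme end has a predecessor and a successor.

A *cut* is a partition of an axis into a nonempty lower part with no greatest element and a nonempty upper part with no least element. A *neighbourhood* of a cut is an interval $[a,b]$ with $a$ below it and $b$ above it. Distinct cuts have disjoint neighbourhoods, and a neighbourhood can be chosen to miss any finite set.

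Let $\Omega$ be the set of cuts, ordered naturally on each axis. For $I=[a,b]$, let $I^*$ be the set of cuts having $I$ as a neighbourhood. The sets $I^*$ are convex and form a base for a Hausdorff topology on $\Omega$.

**Compactness.** *If a neighbourhood is chosen for each cut of an axis, finitely many of them cover all but finitely many ends on that axis.*

To see this, consider the ends $z$ such that the segment up to $z$ can be covered in this sense. They form a nonempty initial segment closed under successors. If it were proper, it would be the lower part of a cut, whose chosen neighbourhood gives a contradiction. Every cut of the axis has one of the finitely many covering intervals as a neighbourhood, so $\Omega$ is compact.

Join an $x$-cut $\xi$ to a $y$-cut $\eta$ by an edge of colour $a$ if $I\times J$ contains a point of colour $a$ for all neighbourhoods $I$ of $\xi$ and $J$ of $\eta$. This defines an edge-coloured ordered multigraph $\Gamma$. The edges of each colour form a closed subset of $\Omega^2$. They also have the following two-sidedness property.

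**(T)** *If $\xi\eta$ is an edge of colour $a$, then for all neighbourhoods $I,J$, the points of colour $a$ in $I\times J$ have ends on both sides of $\xi$, and on both sides of $\eta$.*

Indeed, their $x$-ends form a definable set meeting every neighbourhood of $\xi$. Its greatest element must lie above $\xi$ and its least below. The same applies to $\eta$.

**Lemma 8.** *Every finite forest $F$ in $\Gamma$ has a signing such that each member of $\mathrm{Grid}(F)$, with its points coloured like their edges, occurs in $X$. In particular, $\Gamma$ is thick in $\mathcal C$.*

*Proof.* Take an edge and a side of one of its cuts. By (T), there is a side of the other cut such that points of the edge's colour accumulate at the edge from these two sides. Otherwise we could intersect the neighbourhoods witnessing failure for the two choices.

Since $F$ is a forest, we can thus choose one side of every vertex so that this holds for all its edges. Take disjoint neighbourhoods of the vertices, and orient each chosen side towards its cut. Any sequence of edges can now be spelled by choosing points successively closer to the cuts. Apply Lemma 3. ∎

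**Lemma 9.** *Let $K$ be a finite component of $\Gamma$, with neighbourhoods $I_\xi$ of its vertices. There are neighbourhoods $I'_\xi\subseteq I_\xi$ such that every point with an end in $\bigcup I'_\xi$ has both ends in $\bigcup I_\xi$.*

*Proof.* Fix $\xi\in K$. For each cut $\eta\notin K$ on the other axis, choose neighbourhoods $N_\eta$ of $\eta$ and $N'_\eta$ of $\xi$ such that no point has an end in both. Finitely many $N_\eta$, together with the $I_\eta$ for $\eta\in K$, cover all but finitely many ends on that axis. Choose $I'_\xi$ inside $I_\xi$ and the corresponding $N'_\eta$, missing the ends of the finitely many exceptional points. ∎

## 5. Proof of Theorem 1

Assume (c), and let $D$ be as in Lemma 4. For a subset $B$ of a permutation $\pi$, the *intervals of $B$* are the maximal intervals consisting of ends of points of $B$. Their number is the *width* $\beta(B)$.

Adjoin a root $r$ to $\pi$, and form a multigraph from two cycles through $r$, one following each order. Then $\beta(B)$ is half the number of edges leaving $B$. Hence $\beta$ extends to an integer-valued symmetric submodular function on the subsets of $\pi\cup\{r\}$. In particular,
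$$\beta(Y\setminus Z)+\beta(Z\setminus Y)\le\beta(Y)+\beta(Z).\tag{1}$$

### Step 1: splitting a set of small width

*There is a constant $c$ such that, for all $\pi\in\mathcal C$, every $B\subseteq\pi$ with $|B|\ge2$ and $\beta(B)\le D$ can be partitioned into at most $c$ proper subsets of width at most $D$.*

It suffices to find a cover. By (1), if two sets in a cover overlap, one can be replaced by its difference with the other. So a cover of least total size is a partition.

Suppose that $B_i\subseteq\pi_i$ has no such cover by at most $i$ sets. Singletons have width two, so $|B_i|>i$. Form $X$ and $\Gamma$ from the permutations $B_i$. The intervals of $B_i$ in $\pi_i$ induce a partition of the axes of $X$ into at most $D$ intervals of the form $[a,b]$, which we call *zones*. Fix a point $z\in X$, and choose $m$ so that $\mathcal C$ has no $2D$-coil of length $m$.

By Lemmas 4 and 8, every component $K$ of $\Gamma$ has at most $D$ vertices. For each $K$, choose disjoint neighbourhoods $I_\xi^m$ of its vertices, each inside a zone and missing the ends of $z$. Applying Lemma 9 repeatedly gives neighbourhoods $I_\xi^0\subseteq\dots\subseteq I_\xi^m$ that satisfy the edge condition of Lemma 7 for the matching $X$. By compactness, the $I_\xi^0$ from some finite number $g$ of components cover all but a finite number $f$ of ends.

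These are first-order statements about finitely many parameters. They therefore hold in $B_i$ for some $i\ge g+f$. Apply Lemma 7 in $B_i$ to each of the $g$ systems of intervals. Each gives a subset of $B_i$ that misses the point corresponding to $z$ and whose ends form at most $D$ intervals, each inside a zone. This subset has width at most $D$ in $\pi_i$. These $g$ proper subsets and at most $f$ singletons cover $B_i$, a contradiction.

### Step 2: linked hierarchies

A *hierarchy* on a nonempty permutation $\pi$ is a rooted binary tree of nonempty subsets, called *nodes*. Its root is $\pi$, its leaves are the singletons, and each non-leaf is the disjoint union of its two children. Applying Step 1 recursively, and inserting partial unions of the parts, gives every nonempty $\pi\in\mathcal C$ a hierarchy with all widths at most $W=cD$.

Hierarchies on $\pi$ are the branch-decompositions of $\beta$ on $\pi\cup\{r\}$, rooted at $r$. Geelen, Gerards and Whittle [8, Theorem 2.1] prove that *an integer-valued symmetric submodular function of branch-width $n$ has a linked branch-decomposition of width $n$*. In our terms, we may choose each hierarchy, still with all widths at most $W$, so that:

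**(L)** *If $B'\subseteq B$ are nodes and $Z$ is any set with $B'\subseteq Z\subseteq B$, then some node on the path from $B$ to $B'$ has width at most $\beta(Z)$.*

### Step 3: priorities

For nodes $B'\subseteq B$ of equal width, each interval of $B'$ lies in an interval of $B$. Say that $B'$ *fills* $B$ if this correspondence is a bijection. For nodes $B''\subseteq B'\subseteq B$ of equal width, $B''$ fills $B$ if and only if $B''$ fills $B'$ and $B'$ fills $B$.

**Claim.** *There is a constant $N$ for which no chosen hierarchy contains nodes $A_0\subset\dots\subset A_N$ of a common width $s$ such that no node between them has smaller width and no $A_i$ fills $A_{i+1}$.*

Choose $m'$ so that $\mathcal C$ has no $2W$-coil of length $m'$. Given such a chain, colour each pair $i<j$ by the number of intervals of $A_j$ that contain ends of $A_i$. This number is less than $s\le W$. If $N$ is large, Ramsey's theorem gives a subchain, renamed $A_0,\dots,A_{m'+1}$, on which it has a constant value $t<s$.

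For $1\le j\le m'+1$, let $I^{j-1}$ consist of the $t$ intervals of $A_j$ that contain ends of $A_0$. These intervals form $t$ nested chains. By counting, $I^j$ also consists of the intervals of $A_{j+1}$ that contain ends of $A_j$. A point with an end in $I^{j-1}$ belongs to $A_j$, so both its ends lie in $I^j$.

Lemma 7 now gives a set $Z$ with $A_0\subseteq Z\subseteq A_{m'+1}$ and $\beta(Z)\le t<s$. This contradicts (L) and proves the claim.

From a node $B$ of width $s$, walk towards the root for as long as the widths are at least $s$. List the nodes of width exactly $s$ encountered as $B=A_0\subset A_1\subset\cdots$. Let $\nu(B)$ be the number of indices $i$ for which $A_i$ does not fill $A_{i+1}$. The claim gives $\nu(B)<N$. Define the *priority* of $B$ to be $N\beta(B)+\nu(B)$. Priorities are bounded, and they satisfy:

**(F)** *If $B'$ is a descendant of $B$ of the same priority, and no node between them has lower priority, then $B'$ fills $B$.*

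Indeed, the list for $B$ is then a final segment of the list for $B'$, and $\nu(B')=\nu(B)$.

### Step 4: well-quasi-ordering the nodes

Fix a wqo set of labels, and consider all nodes of all labelled members of $\mathcal C$. Write $B\preceq B'$ if the two nodes have equally many intervals on each axis, and some labelled embedding of $B$ into $B'$ sends each interval into the corresponding interval. If $B'$ fills $B$, inclusion shows that $B'\preceq B$.

**(C)** *A set of nodes is wqo if the set of their children is wqo.*

Consider an infinite sequence of these nodes. If it includes infinitely many singletons, use the order on labels. Otherwise pass to a subsequence in which the intervals of the two children are arranged in the same way inside the intervals of the parent. There are only finitely many arrangements. Since a product of two wqos is wqo, some term has both children below the corresponding children of a later term. The two embeddings combine, proving (C).

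The rest is Robertson and Seymour's "lemma on trees" [11] (see also [8]); Dumas and Lopez [6] use gap embeddings for a similar purpose. We include the argument. For a set $R$ of nodes, let $\partial R$ be the set of children of members of $R$ that are not in $R$. We prove the following by downward induction on $j$.

*If all members of $R$ have priority at least $j$ and $\partial R$ is wqo, then $R$ is wqo.*

This is trivial for large $j$. For the inductive step, let $R_j$ consist of the members of $R$ with priority $j$. It suffices to show that $R_j$ is wqo, since the induction hypothesis then applies to $R\setminus R_j$.

Suppose not, and take a minimal bad sequence $B_1,B_2,\dots$ in $R_j$. Thus no term lies below a later term, and each $|B_i|$ is least possible given the earlier terms. Let $Q$ consist of the proper descendants of the $B_i$ that are reached from them by paths within $R$.

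By (F), each $B\in Q\cap R_j$ has an index $i(B)$ with $B\preceq B_{i(B)}$ and $|B|<|B_{i(B)}|$. If $Q\cap R_j$ had a bad sequence, take a tail beginning at a term for which $i(B)$ has its least value $i_0$. Prefixing $B_1,\dots,B_{i_0-1}$ would give a bad sequence, contradicting minimality. So $Q\cap R_j$ is wqo.

Since $\partial(Q\setminus R_j)\subseteq(Q\cap R_j)\cup\partial R$, the induction hypothesis shows that $Q\setminus R_j$ is wqo. All children of the $B_i$ therefore lie in the wqo set $Q\cup\partial R$. By (C), the sequence is not bad, a contradiction.

Taking $j=0$ and $R$ to be the set of all nodes shows that the roots are wqo. Hence $\mathcal C$ is lwqo. ∎

## 6. Proof of Theorem 2

Let $\mathcal C$ have a monotone presentation, and let $k\ge2$ bound the lengths of its forbidden permutations. A colouring is legal if and only if all its restrictions to at most $k$ points are legal.

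**Lemma 10.** *Given $d$, it is decidable whether $\mathcal C$ contains infinitely many $d$-coils. If it does, it contains a periodic coil family.*

*Proof.* Fix one of the finitely many frames with at most $d$ lines. Encode a coloured coil $\gamma(L_0\cdots L_n)$ by the letters $(L_{i-1},L_i,\text{colour of }p_i)$. The coloured pattern formed by a subsequence of its points depends only on their letters and on which successive indices differ by one. So the words encoding legal colourings form an effectively constructible regular language.

Forgetting colours shows that $\{w:\gamma(w)\in\mathcal C\}$ is effectively regular, so its finiteness is decidable. This language is closed under taking factors. If it is infinite, the pumping lemma shows that it contains all powers of a nonempty word, necessarily of even length. ∎

The main work is to close a long path into a cycle, in the spirit of the closing lemmas of dynamics.

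**Proposition 11.** *If $\mathcal C$ has a monotone presentation and the long path property, then it contains infinitely many $d$-coils for some $d$.*

*Proof.* Suppose that $\mathcal C$ contains finitely many $d$-coils for every $d$.

**Step 1: the graph of cuts.** For each $n$, take a path with edges $e_1,\dots,e_n$ whose grid class lies in $\mathcal C$. Legally colour the permutation spelled by $(e_1\cdots e_n)^n$. Form $X$ and $\Gamma$ from these permutations.

For fixed $j$, the ends in the $j$th line from repetitions $1,2,\dots$ form a strictly monotone sequence in $X$, which converges to a cut $\xi_j$. These cuts are distinct, since they lie in different lines, and consecutive ones are adjacent. So $\Gamma$ has an infinite path.

**(M)** *The edges of $\Gamma$ of each colour form a matching, increasing or decreasing according to the sign of that colour.*

For example, let $\xi\eta$ and $\xi'\eta'$ have the same increasing colour, with $\eta<\eta'$. By (T), there is a point of this colour near the first edge with $x$-end above $\xi$, and one near the second with $x$-end below $\xi'$. Monotonicity gives $\xi<\xi'$. The other cases are symmetric.

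Thus $\Gamma$ has bounded degree. A walk is determined by its start $\xi$ and its word of colours $w$; write $\xi w$ for its last vertex. From now on we identify subgraphs with their edge sets. For walks within a closed subgraph, compactness shows that the map $\xi\mapsto\xi w$ has closed domain and is continuous.

**Step 2: a minimal subgraph.** *The closure of an infinite connected subgraph $\Lambda$ of $\Gamma$ has no finite component.*

Suppose that it has a component $K$ with $s$ vertices. Choose $m$ so that $\mathcal C$ has no $2s$-coil of length $m$, and choose a vertex $\zeta$ of $\Lambda$ outside $K$. Take disjoint convex open sets $I_\xi^m\subseteq\Omega$ around the vertices of $K$, all missing $\zeta$.

The edges of the closure that have a vertex outside these sets form a compact set, and none of them meets $K$. So there are smaller convex open sets $I_\xi^{m-1}$ around the vertices of $K$ that meet none of these edges. Continue down to $I_\xi^0$.

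Take a finite subtree of $\Lambda$ containing $\zeta$ and a vertex of each $I_\xi^0$. It is admissible by Lemma 8. Lemma 7 gives a nonempty set of its vertices that misses $\zeta$ and that no edge of the tree leaves. This is a contradiction.

Hence there are nonempty closed subgraphs all of whose components are infinite. The intersection of a chain of them is another. It is nonempty by compactness, and a finite component of it would meet only finitely many edges of $\Gamma$, so would already be a component of a member of the chain. By Zorn's lemma there is a minimal such subgraph $S$.

By minimality, every infinite connected subgraph of $S$ is dense in $S$. Fix a one-way infinite path $Q$ in $S$. All its tails are dense, so *every nonempty open subset of $S$ contains infinitely many edges of $Q$*.

**Step 3: the local structure of $S$.** Put $\rho=2k+2$. For $e\in S$, let $\xi_e$ be its vertex on the $x$-axis, and let $K_e$ be the union of the walks in $S$ of length at most $\rho$ from $\xi_e$.

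For words $w,w'$ of length at most $\rho$, consider the conditions "$\xi_ew$ is defined in $S$" and "$\xi_ew=\xi_ew'$". They describe finitely many closed sets of edges $e$. Given a closed set, any nonempty open set has a nonempty open subset contained in it or disjoint from it. So there is a nonempty open $U\subseteq S$, of one colour, on which all these conditions have constant truth values.

The graphs $K_e$ for $e\in U$ are then copies of one rooted coloured graph $K$, with an edge $e_0$ corresponding to $e$. For a vertex $v$ of $K$, write $|v|$ for its distance from the root and $v(e)$ for its copy in $K_e$. Order $U$ along the $x$-axis. The map $e\mapsto v(e)$ is continuous and, by (M), strictly monotone.

Let $N_v$ be the convex hull of $\{v(e):e\in U\}$, oriented by the order of $U$. Shrinking $U$ around one of its members, we arrange that:

- $U$ is convex among the edges of $S$ of its colour;
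- the sets $N_v$ are pairwise disjoint;
- if $|v|<\rho$, every edge of $S$ meeting $N_v$ has the colour of an edge of $K$ at $v$.

The last condition can be met because the cuts incident with an edge of $S$ of a given colour form a closed set.

An edge of $S$ is *parallel* to an edge $vv'$ of $K$ if it has the same colour and joins $N_v$ to $N_{v'}$. The *height* of $z\in N_v$ is $e$ if $z=v(e)$. Otherwise it is a *gap* of $U$, namely the partition of $U$ according to whether $v(e)$ precedes or follows $z$. Heights are linearly ordered, and in each $N_v$ smaller heights come first. By (M) and the choice of $U$:

1. If $|v|<\rho$, every edge of $S$ meeting $N_v$ is parallel to an edge of $K$.
2. The two vertices of a parallel edge have the same height.
3. The edges parallel to $e_0$ are exactly those of $U$.

*The edge $e_0$ is a bridge of $K$.* Otherwise each $e\in U$ would lie on a cycle of $K_e$ with no other edge in $U$. Then $S\setminus U$ would be a smaller closed subgraph whose components have the same vertex sets as those of $S$, contradicting minimality. Call the two components of $K-e_0$ its *sides*.

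A *configuration* is a set of at most $k$ parallel edges whose common height is a gap. Its *type* is its isomorphism class as an ordered graph, with each edge marked by the edge of $K$ to which it is parallel. There are finitely many types.

Replace $U$ by a nonempty convex open subset in whose gaps the fewest types occur. All the properties above persist. Now every type that occurs does so in every nonempty convex open subset of $U$. As $U$ is infinite, it has arbitrarily many disjoint such subsets. We conclude:

**(H)** *Any finite sequence, each of whose terms is an occurring type or a subgraph of $K$, can be realised by parallel edges of $S$ at strictly increasing heights.*

**Step 4: closing the path.** An *excursion* is the part of $Q$ between two consecutive uses of edges of $U$, excluding those edges. Its endpoints have distinct heights, both in $U$. By properties 1 and 2, it must reach some $N_v$ with $|v|=\rho$. It therefore has more than $k$ edges.

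We form a cycle $Z$ by adding *new* edges, of the same colour as $U$.

- If some excursion has an endpoint on each axis, join its endpoints by one new edge.
- Otherwise take two consecutive excursions. They are vertex-disjoint, one has both endpoints on the $x$-axis, and the other has both on the $y$-axis. Join them by two new edges, matching lower height with lower height and higher with higher.

*Every subgraph $F$ of $Z$ with at most $k$ edges is isomorphic, as a coloured ordered graph, to a subgraph of $S$.*

To prove this, note that $F$ has at most $2k$ vertices. So there is $r\in\{2,\dots,\rho\}$ such that $F$ misses every $N_v$ with $|v|=r$. Call $N_v$ *inner* if $|v|<r$. The new edges join inner sets. By property 1, an old edge of $F$ that meets an inner set is parallel and has both vertices in inner sets. Since the $N_v$ are convex, we may keep the rest of $F$ fixed. It suffices to copy the inner part into $S$, keeping each vertex in its own $N_v$ and preserving the order within each $N_v$.

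Excursions contain no edge of $U$. By property 3, only new edges join the two sides. For each side separately, list in increasing order the heights of the inner vertices of $F$. The new edges match at most two entries of one list with entries of the other, preserving order. Merge the lists into one, identifying matched entries and keeping all others distinct.

An entry whose height is a gap carries a configuration. Every other entry carries a copy of a subgraph of $K$. This includes the identified entries, each of which carries a copy of $e_0$ and a subgraph of each side. By (H), the merged list can be realised in $S$. Each $N_v$ belongs to just one side, so its order is preserved. This proves the assertion.

Give each edge of $Z$ the sign of its colour, and colour the points of any member of $\mathrm{Grid}(Z)$ like their edges. Any set of at most $k$ points lies on a forest of at most $k$ edges, which has a copy in $\Gamma$. The signs that Lemma 8 gives this forest must be those of its colours, because the colour classes of $X$ are monotone. So the chosen points occur in $X$ and are legally coloured. Hence $\mathrm{Grid}(Z)\subseteq\mathcal C$.

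If $Z$ has an odd number of negative edges, split each line in two and each cell into the two cells along its diagonal, as in [1, Proposition 2.2]. This gives a cycle of twice the length, with an even number of negative edges, whose grid class lies in $\mathrm{Grid}(Z)$. So we may assume that the number is even.

The lines can then be oriented so that an edge is positive exactly when its lines are oriented alike. Every word $w$ running around the cycle satisfies $\gamma(w)\in\mathrm{Grid}(Z)$. These are infinitely many coils in one frame, a contradiction. ∎

*Proof of Theorem 2.* A periodic coil family prevents lwqo by Lemma 6. If $\mathcal C$ has none, then by Lemma 10 it has finitely many $d$-coils for every $d$. By Proposition 11 it does not have the long path property, so it is lwqo by Theorem 1.

For the algorithm, run the following for $n=1,2,\dots$.

1. If $\mathcal C$ contains infinitely many $(2n)^n$-coils, answer *no*.
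2. Otherwise, if $\mathcal C$ contains no telescope of length $n$, answer *yes*.

The first test is effective by Lemma 10, and the second is a finite check. Both answers are correct by Theorem 1. If $\mathcal C$ is lwqo, its telescopes have bounded length, so the algorithm halts. If not, it contains a periodic coil family, so the first test eventually succeeds. ∎

## 7. Coils alone do not suffice

The following example shows that the condition on long paths cannot be dropped from Theorem 1, nor the presentation from Theorem 2.

**Proposition 12.** *The grid class of the all-ones matrix with two columns and three rows has a subclass that has the long path property but contains finitely many $d$-coils for each $d$.*

*Proof.* Fix an irrational $\theta\in(0,1)$. Let $\mathcal C$ consist of the permutations that can be drawn on the segments
$$
\begin{aligned}
&y=x\ \text{ and }\ y=x+1 &&(0<x<1),\\
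&y=x-1 &&(1<x<2),\\
&y=x+1-\theta &&(1<x<1+\theta),\\
&y=x-\theta &&(1+\theta<x<2).
\end{aligned}
$$
The lines $x=1$, $y=1$ and $y=2-\theta$ give the required gridding.

View the points of these segments as edges between coordinates. For $u\in(0,1)\setminus(\mathbb Z+\mathbb Z\theta)$, a path of four edges leads from $x=u$ to $x=u+\theta\bmod1$. Iteration gives an infinite path. Using short pieces of the segments around its edges, we can spell any sequence of edges of a finite subpath. By Lemma 3, $\mathcal C$ has the long path property.

Suppose that $\mathcal C$ has infinitely many $d$-coils. Take the infinite word and the connected graph $K$ from the proof of Lemma 5. Divide the coil points into consecutive blocks, each using every edge of $K$ at least three times, and draw a long initial part on the segments. In each line, alternate blocks span disjoint real intervals. The axes have bounded length, so for any $\varepsilon>0$ we can find a drawn block spanning less than $\varepsilon$ in every line.

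Regard the points of this block as the edges of a multigraph on the lines. Around any cycle, the alternating sum of the offsets $y-x$ has absolute value less than $d\varepsilon$. There are only five offsets and cycles have length at most $d$, so these sums take finitely many values. For small $\varepsilon$ they all vanish. Hence there are reals $t_L$ such that each point $p=(x,y)$ of the block satisfies
$$x-t_{\text{column of }p}=y-t_{\text{row of }p}=:h(p).$$

In every line, the coordinate order is the order of $h$. Each cell contains two points whose indices differ by at least two, and they occur in the same order along the orientations of both its lines. So these lines are oriented alike. By connectedness all lines are oriented alike, and $h$ is strictly monotone along arrows. But two such points give a directed cycle $p_i\to\dots\to p_j\to p_i$, a contradiction. ∎

**What remains open.** Lemma 10 holds, with the same proof, for every finitely based class. Our algorithm can therefore be run on any finite basis. Its answers are always correct, and it halts on every lwqo class. It fails to halt only on a class with the long path property and finitely many $d$-coils for every $d$. We have not determined whether a finitely based class of this kind exists, so decidability for arbitrary finite bases [1, Question 4.6] is not settled here.
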